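\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kbar}{\bar{k}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Wr}{Wr}

\title[Sharp bounds for finite factorization domains]{Sharp Bounds for Noncommutative Finite Factorization Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an algebra with a finite-dimensional filtration and growth function $g$. Bell, Heinle and Levandovskyy proved that if the associated graded algebra is a domain over the algebraic closure of the base field, then an element of degree $n$ has finitely many factorizations, and at most $2^{n\,g(n)}$. We weaken the hypothesis and prove the optimal bound in terms of $g(n)$ alone, which is $(g(n)-1)!$. Under the original hypothesis we also prove the bound $n^n2^{4g(n)/5}$, where the constant $4/5$ is optimal. For the first complex Weyl algebra we show that the largest number of factorizations in degree $n$ is $\exp(\Theta(n^2))$. Finally, we construct a noetherian algebra that is not a finite factorization domain although its associated graded algebra is one.
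\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A domain is a \emph{finite factorization domain} (FFD) if each nonzero non-unit is a product of irreducible elements, and is so in only finitely many ways up to central units. For commutative rings this property is well understood \cite{AAZ,AM}. In the noncommutative case, finiteness for the first Weyl algebra goes back to work of Tsarev \cite{Ts}, and the general criterion is due to Bell, Heinle and Levandovskyy \cite{BHL}. That criterion underlies the factorization algorithm for $G$-algebras in \cite{HL2}. The later paper \cite{BBNS} treats the weaker property of having factorizations of bounded length; see also the survey \cite{Sm}.

To state the criterion, let $k$ be a field and $A$ a $k$-algebra. A \emph{finite-dimensional filtration} of $A$ is a chain $V_0\subseteq V_1\subseteq\cdots$ of finite-dimensional subspaces with union $A$, such that $1\in V_0$ and $V_iV_j\subseteq V_{i+j}$. Its associated graded algebra and its growth function are
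\[
\gr A=\bigoplus_{n\ge0}V_n/V_{n-1},\qquad g(n)=\dim_kV_n .
\]
By \cite[Theorem 1.1 and Corollary 1.2]{BHL}, $A$ is an FFD whenever $(\gr A)\otimes_k\kbar$ is a domain. By \cite[Theorem 1.4]{BHL}, for $k=\kbar$ an element of $V_n$ then has at most $\frac n4\,4^{g(n)}$ factorizations into two factors, and at most $2^{n\,g(n)}$ in all. The authors ask whether these estimates can be significantly improved. We know of no later improvement at this level of generality.

Our first theorem has a weaker hypothesis and gives the best possible bounds in terms of $g(n)$.

\begin{theorem}\label{thm:main}
Let $k$ be any field and let $A$ be a $k$-algebra with a finite-dimensional filtration such that $\gr A$ and $A\otimes_k\kbar$ are domains. Then $A$ is an FFD. Up to scalars, a nonzero element of $V_n$ has at most
\[
2^{\,g(n)-1}\ \text{left divisors}\qquad\text{and at most}\qquad (g(n)-1)!\ \text{factorizations}
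\]
into irreducible elements. Both bounds are attained for every value of $g(n)$.
\end{theorem}

The finiteness assertion can also be deduced from \cite[Proposition 3.3]{BHL} applied to $A\otimes_k\kbar$; the bounds are the new part. The hypothesis is strictly weaker than that of \cite{BHL}, and it does not force $A\otimes_k\kbar$ to be an FFD (Example~\ref{ex:circle}).

The factorial bound is attained by $k[x]$, whose growth is linear. When $g(n)$ is large compared with $n$, the number of factorizations is only exponential in $g(n)$, and we determine the exact exponent. Write $F_A(n)$ for the largest number of factorizations into irreducibles of a nonzero element of $V_n$.

\begin{theorem}\label{thm:exp}
Let $A$ be a $k$-algebra with a finite-dimensional filtration such that $(\gr A)\otimes_k\kbar$ is a domain.
\begin{enumerate}
\item For $n\ge1$, a nonzero element of $V_n$ has at most
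\[
n^n\cdot 2^{\,4g(n)/5}
\]
factorizations into non-units, up to scalars. In particular this is a bound for $F_A(n)$.
\item The constant $4/5$ is optimal: if $c<4/5$, then no bound of the form $F_A(n)\le C(n)\,2^{c\,g(n)}$ holds for all such $A$.
\item If $g(n)>n+1$ for some $n$, then $\log F_A(n)\le(1/e+o(1))\,g(n)$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

The extremal examples in (2) vary with $g(n)$. One might therefore expect a fixed algebra such as the Weyl algebra to satisfy a far smaller bound, comparable to the bound $n!$ for polynomial rings. For $\ZZ$-homogeneous elements of the first Weyl algebra there is such a bound \cite[Corollary 2.10]{HL1}. For general elements there is not. Put
\[
\gamma=\log\frac{e\sqrt3}{4}=0.163\ldots
\]

\begin{theorem}\label{thm:weyl}
Let $k$ be algebraically closed of characteristic zero. Let $A$ be a Weyl algebra $A_m$, or the enveloping algebra of a nonabelian finite-dimensional Lie algebra, filtered by total degree. Then
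\[
\log F_A(n)\ge\Bigl(\frac{\gamma}{36}-o(1)\Bigr)n^2 .
\]
If $A$ is the first Weyl algebra or the first shift algebra, then also
\[
\log F_A(n)\le\Bigl(\frac1{2e}+o(1)\Bigr)n^2,
\]
so that $F_A(n)=\exp(\Theta(n^2))=\exp(\Theta(g(n)))$.
\end{theorem}

For these two algebras the bound of \cite{BHL} is $\exp(O(n^3))$. The lower bound comes from the operators $x^N(x-1)^N\partial^N$, whose right divisors we count using the transversality theorem of Mukhin, Tarasov and Varchenko \cite{MTV}.

It is also asked in \cite[\S1]{BHL} whether, over a field that is not algebraically closed, an algebra can fail to be an FFD although its associated graded algebra is one. It can, even if the filtration is finite-dimensional and $V_0=k$.

\begin{theorem}\label{thm:counter}
For every prime $p$ there are a separably closed field $k$ of characteristic $p$ and a finitely generated noetherian $k$-algebra $A$, having a finite-dimensional filtration with $V_0=k$, such that $\gr A$ is a commutative FFD and $A$ is not an FFD.
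\end{theorem}

In \S\ref{sec:filt} we collect basic facts and give the extremal examples. Theorems~\ref{thm:main} and~\ref{thm:exp} are proved in \S\ref{sec:main} and \S\ref{sec:exp}, and Theorem~\ref{thm:weyl} in \S\ref{sec:weyl}. In \S\ref{sec:nonffd} we prove Theorem~\ref{thm:counter} and answer a second question from \cite{BHL}. The problems that remain open are listed in \S\ref{sec:concl}.

\subsection{Notation}
We write $\kbar$ for an algebraic closure of $k$, $\PP(U)$ for the set of lines in a vector space $U$, and $\log$ for the natural logarithm. We put $V_n=0$ for $n<0$. Multinomial coefficients are denoted by
\[
M(d_1,\dots,d_r)=\frac{(d_1+\cdots+d_r)!}{d_1!\cdots d_r!}.
\]
They are nondecreasing in each argument.

\section{Filtrations and examples}\label{sec:filt}

Let $A$ satisfy the hypothesis of Theorem~\ref{thm:main}. This is the case under the hypothesis of Theorem~\ref{thm:exp}, because $(\gr A)\otimes_k\kbar=\gr(A\otimes_k\kbar)$, and a filtered algebra is a domain if its associated graded algebra is.

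For $a\ne0$ let $\deg a$ be the least $n$ with $a\in V_n$. Since $\gr A$ is a domain, $\deg(ab)=\deg a+\deg b$. Hence the set of degrees
\[
S=\{n\in\NN\colon V_n\ne V_{n-1}\}=\{0=t_0<t_1<t_2<\cdots\}
\]
is closed under addition. (We ignore the trivial case $A=k$.) The algebra $V_0\otimes_k\kbar$ is a finite-dimensional domain over $\kbar$, so $V_0=k$. It follows that the units of $A$ are the elements of $k^*$. By induction on the degree, every nonzero non-unit is a product of irreducibles.

\begin{definition}
Two factorizations $a=b_1\cdots b_r=b'_1\cdots b'_{r'}$ into non-units are the \emph{same} if $r=r'$ and $b'_j\in k^*b_j$ for all $j$. The \emph{type} of the first is $(\deg b_1,\dots,\deg b_r)$. A unit has one factorization, the empty one.
\end{definition}

As in \cite{BHL}, the order of the factors matters. It is convenient to put
\[
d(n)=g(n)-1 .
\]
This function is strictly increasing on $S$, and $d(0)=0$.

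In the first two examples $k$ is infinite. They prove the optimality assertions in Theorems~\ref{thm:main} and~\ref{thm:exp}.

\begin{example}\label{ex:line}
For $k[x]$ with the usual filtration, $g(n)=n+1$. A polynomial of degree $n$ with $n$ distinct roots in $k$ has $2^n$ divisors and $n!$ factorizations.
\end{example}

\begin{example}\label{ex:veronese}
Fix $K\ge1$, let $B_i\subseteq k[u,v]$ be the space of forms of degree $Ki$, and let $A=\bigoplus_iB_i$ be filtered by $V_n=\bigoplus_{i\le n}B_i$. Then $\gr A\cong A$, and $g(4)=10K+5$. Let $a\in B_4$ be a product of $4K$ pairwise non-proportional linear forms. Nonzero elements of $B_1$ are irreducible in $A$. Distributing the linear forms among four factors gives
\[
F_A(4)\ge\frac{(4K)!}{(K!)^4}=2^{8K-O(\log K)}=2^{(4/5-o(1))\,g(4)}\qquad(K\to\infty).
\]
\end{example}

\begin{example}\label{ex:weyl}
The Weyl algebra $A_m$, and the enveloping algebra of a finite-dimensional Lie algebra $\mathfrak g$, are filtered by total degree. The associated graded algebra is a polynomial ring in $N=2m$, respectively $N=\dim\mathfrak g$, variables, so $g(n)=\binom{n+N}{N}$. We write $x,\partial$ for the generators of $A_1$. The first shift algebra is the enveloping algebra of the Lie algebra with basis $x,\theta$ and $[\theta,x]=x$. It embeds in $A_1$ by $\theta=x\partial$.
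\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The bounds of \cite{BHL} come from a B\'ezout inequality applied to a system of quadratic equations. We apply the inequality to a Segre variety instead. Part (a) below is Hopf's classical lemma on nonsingular bilinear maps (see \cite[Chapter III]{ACGH}), and part (b) sharpens \cite[Proposition 3.3]{BHL}.

\begin{proposition}\label{prop:segre}
Let $R$ be a $k$-algebra such that $R\otimes_k\kbar$ is a domain. Let $U_1,\dots,U_r\subseteq R$ be subspaces with $\dim U_j=d_j+1$, where $d_j\in\NN$.
\begin{enumerate}
\item[(a)] The span of the products $b_1\cdots b_r$ with $b_j\in U_j$ has dimension at least $d_1+\cdots+d_r+1$.
\item[(b)] If $a\in R$ is nonzero, then at most $M(d_1,\dots,d_r)$ points $([b_1],\dots,[b_r])$ of $\prod_j\PP(U_j)$ satisfy $b_1\cdots b_r\in k^*a$.
\end{enumerate}
\end{proposition}

\begin{proof}
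Extension of scalars preserves dimensions and keeps distinct lines distinct, so we may assume $k=\kbar$. Let $\mu\colon U_1\otimes\cdots\otimes U_r\to R$ be the multiplication map, and let $X\subseteq\PP(U_1\otimes\cdots\otimes U_r)$ be the Segre variety. It has dimension $\sum d_j$ and degree $M(d_1,\dots,d_r)$. Since $R$ is a domain, $X$ does not meet $\PP(\ker\mu)$. So the codimension of $\ker\mu$ exceeds $\dim X$, which is (a).

For (b) we may assume that $a$ lies in the image of $\mu$. The points to be counted form the set $X\cap\Lambda$, where $\Lambda=\PP(\mu^{-1}(ka))$. This is a closed subset of $\Lambda$ that misses the hyperplane $\PP(\ker\mu)$ of $\Lambda$, so it is finite. By the B\'ezout inequality \cite[Example 8.4.2]{Fu}, the intersection of $X$ with a linear space has at most $\deg X$ irreducible components.
\end{proof}

In particular, for $0\le i\le n$,
\begin{equation}\label{eq:super}
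d(i)+d(n-i)\le d(n).
\end{equation}
The next lemma isolates the case in which the induction below has no room to spare.

\begin{lemma}\label{lem:line}
Suppose that $d(n)-d(n-t_1)=1$ for some $n\ge t_1$, and let $x\in A$ have degree $t_1$. Then $V_n$ has basis $1,x,\dots,x^{d(n)}$, and every divisor of a nonzero element of $V_n$ lies in $k[x]$.
\end{lemma}

\begin{proof}
Put $Q_j=V_{n-jt_1}/V_{n-(j+1)t_1}$. As the degree is additive, multiplication by $x$ induces injections $Q_{j+1}\to Q_j$. Thus $\dim Q_j\le\dim Q_0=1$ for all $j\ge0$. If $n-jt_1\ge0$, then the interval $(n-(j+1)t_1,\,n-jt_1]$ contains a nonnegative multiple of $t_1$, so $Q_j$ is spanned by the image of a power of $x$. This proves the first claim. The second follows because a divisor of a nonzero element of $V_n$ lies in $V_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bounds are nondecreasing in $n$, so we may assume $\deg a=n$. Put $D=d(n)$. By Proposition~\ref{prop:segre}(b), the number of left divisors of $a$ of degree $i$, up to scalars, is at most
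\begin{equation}\label{eq:div}
\binom{d(i)+d(n-i)}{d(i)} .
\end{equation}
By \eqref{eq:super} this is at most $\binom{D}{d(i)}$. The numbers $d(i)$ with $i\in S$ and $i\le n$ are distinct elements of $\{0,\dots,D\}$. Hence $a$ has at most $2^D$ left divisors.

Let $f(a)$ be the number of factorizations of $a$ into irreducibles. We prove $f(a)\le D!$ by induction on $n$. The case $n=0$ is trivial, so let $n\ge t_1$.

Suppose first that $d(n)-d(n-t_1)=1$. By Lemma~\ref{lem:line}, $a$ is a polynomial in $x$ of degree at most $D$, and its factorizations in $A$ are its factorizations in $k[x]$. There are at most $D!$ of these.

Otherwise \eqref{eq:super} gives $d(n-t_1)\le D-2$, and in particular $D\ge2$. A factorization of $a$ consists of its first factor, of some degree $i$, and a factorization of the cofactor. By \eqref{eq:div} and the induction hypothesis,
\[
f(a)\le\sum_{\substack{i\in S\\ 0<i\le n}}\binom{d(i)+d(n-i)}{d(i)}\,d(n-i)!
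=\sum_{\substack{i\in S\\ 0<i\le n}}\frac{(d(i)+d(n-i))!}{d(i)!}.
\]
Each term is at most $D!/d(i)!$. A term with $d(i)=1$ can occur only for $i=t_1$, and it is at most $(D-1)!$. The values $d(i)$ being distinct, we get
\[
f(a)\le D!\,\Bigl(\frac1D+\sum_{j=2}^D\frac1{j!}\Bigr).
\]
The bracket equals $1$ for $D=2$ and $D=3$. For $D\ge4$ it is less than $\frac14+e-2<1$. This completes the induction.

Factorizations into irreducibles exist by \S\ref{sec:filt}, so $A$ is an FFD. Both bounds are attained in Example~\ref{ex:line}.
\end{proof}

\section{Proof of Theorem \ref{thm:exp}}\label{sec:exp}

In this section $B=\gr A=\bigoplus_tB_t$, and $B\otimes_k\kbar$ is a domain. For $t\in S$ put $h(t)=\dim B_t-1$. Then $h\ge0$ and $h(0)=0$. Proposition~\ref{prop:segre}(a), applied to $B$, gives
\begin{equation}\label{eq:h}
h(t+t')\ge h(t)+h(t')\qquad(t,t'\in S).
\end{equation}
Define
\[
G(n)=\sum_{t\in S,\ t\le n}h(t),\qquad\text{so that}\qquad d(t_s)=s+G(t_s).
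\]

Fix a type $(n_1,\dots,n_r)$ with sum $n$. Write $n_j=t_{s_j}$, so that $1\le s_j\le n_j$, and put $L=s_1+\cdots+s_r$. The key point is that $G(n)$ is considerably larger than $\sum_jG(n_j)$. The following inequality is in the spirit of the Brunn--Minkowski inequality in the plane.

\begin{lemma}\label{lem:average}
We have
\[
\sum_{j=1}^r\frac{L+1}{s_j+1}\,G(n_j)\le G(n).
\]
\end{lemma}

\begin{proof}
Take a word of length $L$ in which the letter $j$ occurs $s_j$ times, for $j=1,\dots,r$. For $0\le l\le L$ let $c_j(l)$ be the number of occurrences of $j$ among the first $l$ letters, and put $m_l=\sum_jt_{c_j(l)}$. Then $0=m_0<m_1<\cdots<m_L=n$ are elements of $S$. By \eqref{eq:h},
\[
G(n)\ge\sum_{l=0}^Lh(m_l)\ge\sum_{j=1}^r\sum_{l=0}^Lh(t_{c_j(l)})=\sum_{j=1}^r\sum_{c=0}^{s_j}\ell_{j,c}\,h(t_c),
\]
where $\ell_{j,c}$ is the number of $l$ with $c_j(l)=c$.

Now choose the word uniformly at random. The positions of the letter $j$ form a uniformly distributed $s_j$-subset of $\{1,\dots,L\}$. Hence $(\ell_{j,0},\dots,\ell_{j,s_j})$ is a uniformly distributed composition of $L+1$ into $s_j+1$ positive parts. By symmetry each part has mean $(L+1)/(s_j+1)$. Taking expectations proves the lemma.
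\end{proof}

\begin{lemma}\label{lem:multi}
For all $y_1,\dots,y_r\in\NN$,
\[
M(s_1+y_1,\dots,s_r+y_r)\le M(s_1,\dots,s_r)\prod_{j=1}^r(L/s_j)^{y_j}.
\]
\end{lemma}

\begin{proof}
Put $Y=\sum y_j$. The left side divided by the right side is
\[
\prod_{l=1}^Y\Bigl(1+\frac lL\Bigr)\bigg/\prod_{j=1}^r\prod_{i=1}^{y_j}\Bigl(1+\frac i{s_j}\Bigr).
\]
For $\tau>0$, at most $\sum_j\tau s_j=\tau L$ of the $Y$ fractions $i/s_j$ in the denominator are at most $\tau$. So the $l$-th smallest of them is at least $l/L$, and the quotient is at most $1$.
\end{proof}

\begin{lemma}\label{lem:kappa}
For an integer $L\ge1$ let $\kappa_L$ be the maximum of $\frac{s+1}{L+1}\log\frac Ls$ over the integers $1\le s\le L$. Then
\[
\kappa_L\le\frac45\log2\qquad\text{and}\qquad\kappa_L\le\frac1e+\frac{\log L}{L+1}.
\]
\end{lemma}

\begin{proof}
We use $\log\xi\le\xi/e$ for $\xi=L/s$. It gives $(s+1)\log\xi\le L/e+\log L$, and hence the second inequality.

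For $s=1$ the first inequality says that $L^5\le4^{L+1}$. This holds for $L=1,2,3$ and is an equality for $L=4$. It persists for larger $L$ because $(5/4)^5<4$. For $s\ge2$ we have $\frac{s+1}{L+1}\le\frac{3}{2\xi}$, and so
\[
\frac{s+1}{L+1}\log\xi\le\frac3{2e}=0.551\ldots<0.554\ldots=\frac45\log2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Let $\deg a=n\ge1$. We apply Proposition~\ref{prop:segre}(b) to the spaces $V_{n_j}$, and then Lemmas~\ref{lem:multi} and~\ref{lem:average}. They show that the number of factorizations of $a$ of type $(n_1,\dots,n_r)$ is at most
\begin{align}
M(d(n_1),\dots,d(n_r))&\le M(s_1,\dots,s_r)\exp\Bigl(\sum_jG(n_j)\log\frac L{s_j}\Bigr)\notag\\
&\le M(n_1,\dots,n_r)\exp\bigl(\kappa_L\,G(n)\bigr).\label{eq:type}
\end{align}
The sum of $M(n_1,\dots,n_r)$ over all compositions of $n$ counts the maps from $\{1,\dots,n\}$ to itself whose image is an initial segment. So it is at most $n^n$. Since $G(n)\le g(n)$, Lemma~\ref{lem:kappa} gives (1) for elements of degree $n$. The bound is increasing in $n$, so it holds on all of $V_n$.

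Part (2) is Example~\ref{ex:veronese}.

For (3), the hypothesis implies that $h(t)\ge1$ for some $t$. Then $h(jt)\ge j$ by \eqref{eq:h}. So $g(n)$ grows at least quadratically, and $n\log n=o(g(n))$. Next, $S$ contains all multiples of $t_1$, whence $s_j\ge\lfloor n_j/t_1\rfloor\ge n_j/(2t_1)$. Thus $L\ge(\deg a)/(2t_1)$ for every type of factorization of $a$. Given $\varepsilon>0$, Lemma~\ref{lem:kappa} provides $n_0$ such that $\kappa_L\le1/e+\varepsilon$ for all these types once $\deg a\ge n_0$. By \eqref{eq:type}, such an element of $V_n$ has at most $n^n\exp((1/e+\varepsilon)g(n))$ factorizations. By (1), the number of factorizations of elements of degree less than $n_0$ is bounded.
\end{proof}

\section{Weyl algebras and enveloping algebras}\label{sec:weyl}

Theorem~\ref{thm:exp}(3) and Example~\ref{ex:weyl} give the following. The case $N=2$ is the upper bound in Theorem~\ref{thm:weyl}.

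\begin{corollary}\label{cor:upper}
Let $k$ be any field. Let $A$ be the Weyl algebra $A_m$ with $N=2m$, or the enveloping algebra of a Lie algebra of finite dimension $N\ge2$. Then
\[
\log F_A(n)\le\Bigl(\frac1e+o(1)\Bigr)\frac{n^N}{N!}.
\]
\end{corollary}

For the rest of this section $k$ is algebraically closed of characteristic zero. Put
\[
f=x(x-1),\qquad\delta=f\partial=(x-1)\theta .
\]
Let $T\subseteq A_1$ be the subalgebra generated by $x$ and $\delta$. It is an Ore extension of $k[x]$ in the variable $\delta$, it lies in the shift algebra, and it acts on $k[x]$.

For a finite-dimensional subspace $W\subseteq k[x]$ let $\Wr(W)$ be the Wronskian of a basis, a nonzero polynomial defined up to a scalar. Call $W$ \emph{admissible} if $\Wr(W)$ has no zeros in $k\setminus\{0,1\}$. The next lemma is a form of Fuchs' criterion for regular singular points.

\begin{lemma}\label{lem:fuchs}
Let $W\subseteq k[x]$ have dimension $r$. There is a unique operator $L_W=\delta^r+\sum_{i<r}u_i\delta^i$ with $u_i\in k(x)$ that annihilates $W$, and no nonzero operator of order less than $r$ annihilates $W$. If $W$ is admissible, then $L_W\in T$.
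\end{lemma}

\begin{proof}
Let $w_1,\dots,w_r$ be a basis of $W$. Since $\delta^i-f^i\partial^i$ has order less than $i$,
\[
\Delta:=\det\bigl(\delta^i(w_j)\bigr)_{0\le i<r,\ 1\le j\le r}=f^{r(r-1)/2}\,\Wr(W)\ne0 .
\]
This proves the first sentence. By Cramer's rule, each $u_i\Delta$ is, up to sign, a maximal minor of the matrix $(\delta^i(w_j))_{0\le i\le r,\,1\le j\le r}$. So if $W$ is admissible, the $u_i$ have no poles in $k\setminus\{0,1\}$.

Let $z\in\{0,1\}$. Choose the basis so that $w_j=(x-z)^{e_j}+\cdots$ with distinct exponents $e_j$, where the dots denote higher powers of $x-z$. Then
\[
\delta^i(w_j)=\bigl(f'(z)e_j\bigr)^i(x-z)^{e_j}+\cdots,\qquad f'(z)=\pm1 .
\]
Every maximal minor therefore vanishes at $z$ to order at least $\sum e_j$. The order of $\Delta$ is exactly $\sum e_j$, since the coefficient of that power of $x-z$ is a nonzero Vandermonde determinant. Hence the $u_i$ are regular at $z$, and so they are polynomials.
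\end{proof}

Fix $q\ge1$. Let $P$ be the space of polynomials of degree less than $2q$, and put
\[
a_q=f^{2q}\partial^{2q}=(x-1)^{2q}\,\theta(\theta-1)\cdots(\theta-2q+1).
\]
This element has degree $6q$ in $A_1$ and degree $4q$ in the shift algebra.

\begin{proposition}\label{prop:divisors}
The operators $L_W$, where $W$ runs over the admissible $q$-dimensional subspaces of $P$, are pairwise non-proportional right divisors of $a_q$ in $T$.
\end{proposition}

\begin{proof}
The space $P$ is admissible because its Wronskian is constant. By the uniqueness in Lemma~\ref{lem:fuchs}, $a_q=L_P\in T$. Since $L_W$ is monic in $\delta$, we can divide in $T$ and write $a_q=cL_W+\rho$ with $\rho$ of order less than $q$. Then $\rho$ annihilates $W$, so $\rho=0$. Finally, $L_W$ determines $W$, which is its kernel on $k[x]$.
\end{proof}

It remains to count admissible subspaces. We recall the relevant Schubert calculus; see \cite[\S1]{So}. Let $W$ be a point of the Grassmannian of $q$-dimensional subspaces of $P$, and let $z\in k\cup\{\infty\}$. The nonzero elements of $W$ have $q$ distinct orders of vanishing $e_1<\cdots<e_q$ at $z$, where the order of $w$ at $\infty$ is $2q-1-\deg w$. The numbers $e_j-j+1$ are the parts of a partition $\lambda_W(z)$ contained in the $q\times q$ square. The Wronskian of $W$ vanishes to order $|\lambda_W(z)|$ at $z\in k$, and has degree $q^2-|\lambda_W(\infty)|$. Thus
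\begin{equation}\label{eq:plucker}
\sum_{z\in k\cup\{\infty\}}|\lambda_W(z)|=q^2 .
\end{equation}
The set $\Omega_\lambda(z)=\{W\colon\lambda_W(z)\supseteq\lambda\}$ is a Schubert variety of codimension $|\lambda|$. We denote its cohomology class by $\sigma_\lambda$.

We use the following theorem. Its authors already interpret it as a count of Fuchsian operators without monodromy.

\begin{theorem}[Mukhin, Tarasov, Varchenko \cite{MTV}]\label{thm:mtv}
Let $k=\mathbb C$, let $z_1,\dots,z_r$ be distinct points of $\mathbb R\cup\{\infty\}$, and let $\lambda^1,\dots,\lambda^r$ be partitions in the $q\times q$ square with $\sum_i|\lambda^i|=q^2$. Then the varieties $\Omega_{\lambda^i}(z_i)$ meet transversally. In particular, their intersection consists of $\int\sigma_{\lambda^1}\cdots\sigma_{\lambda^r}$ distinct points.
\end{theorem}

For the points $0,1,\infty$ the intersection is a finite scheme over $\QQ$. So the number of its points is the same over our field $k$.

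\begin{proposition}\label{prop:count}
As $q\to\infty$ through multiples of $3$, the space $P$ has at least $\exp((\gamma-o(1))q^2)$ admissible subspaces of dimension $q$.
\end{proposition}

\begin{proof}
Put $j=q^2/3$. Let $\lambda,\mu,\nu$ be partitions of $j$ in the $q\times q$ square, and let $c_{\lambda\mu\nu}=\int\sigma_\lambda\sigma_\mu\sigma_\nu$. By Theorem~\ref{thm:mtv}, the set $\Omega_\lambda(0)\cap\Omega_\mu(1)\cap\Omega_\nu(\infty)$ has $c_{\lambda\mu\nu}$ points. By \eqref{eq:plucker}, each such point $W$ is admissible and satisfies $(\lambda_W(0),\lambda_W(1),\lambda_W(\infty))=(\lambda,\mu,\nu)$. So the number of admissible subspaces is at least $C=\sum c_{\lambda\mu\nu}$, the sum being over all such triples.

We estimate $C$ by comparison with numbers of tableaux, as is done for Littlewood--Richardson coefficients in \cite{PPY}. Let $\tau_\lambda$ be the number of standard Young tableaux of shape $\lambda$. The squares of the $\tau_\lambda$ over all partitions of $j$ add up to $j!$, so $\tau_\lambda\le\sqrt{j!}$. Pieri's rule gives $\sigma_1^j=\sum_{|\lambda|=j}\tau_\lambda\sigma_\lambda$. Together with the hook length formula for the square, this yields
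\[
\frac{(q^2)!}{\prod_{i,l=1}^q(i+l-1)}=\int\sigma_1^{3j}=\sum\tau_\lambda\tau_\mu\tau_\nu\,c_{\lambda\mu\nu}\le(j!)^{3/2}\,C .
\]
We use Stirling's formula and the integral $\int_0^1\!\int_0^1\log(u+v)\,du\,dv=2\log2-\frac32$. Up to errors $o(q^2)$,
\begin{align*}
\log\,(q^2)!&=q^2(2\log q-1),\\
\log\prod_{i,l}(i+l-1)&=q^2\bigl(\log q+2\log2-\tfrac32\bigr),\\
\tfrac32\log j!&=q^2\bigl(\log q-\tfrac12\log3-\tfrac12\bigr).
\end{align*}
Hence $\log C\ge q^2\bigl(1-2\log2+\frac12\log3-o(1)\bigr)=(\gamma-o(1))q^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Only the lower bound remains. Let $q$ be the largest multiple of $3$ with $6q\le n$. We claim that some element of $V_n$ has at least $\exp((\gamma-o(1))q^2)$ pairwise non-proportional right divisors.

For $A_m\supseteq A_1\supseteq T$, Propositions~\ref{prop:divisors} and~\ref{prop:count} show that $a_q$ is such an element. Now let $A=U(\mathfrak g)$ with $\mathfrak g$ nonabelian. If $\mathfrak g$ is not nilpotent, then by Engel's theorem some inner derivation of $\mathfrak g$ has a nonzero eigenvalue. So $\mathfrak g$ contains $\theta$ and $x\ne0$ with $[\theta,x]=x$. Then $A$ contains the shift algebra, and again $a_q$ will do.

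If $\mathfrak g$ is nilpotent, it contains $x$ and $y$ such that $z=[y,x]$ is nonzero and central. The elements $x$ and $\partial=yz^{-1}$ generate a copy of $A_1$ in $A[z^{-1}]$. An operator of order $r$ in this copy, multiplied by $z^r$, lies in $A$. So each factorization $a_q=cL_W$ gives a factorization
\[
f^{2q}y^{2q}=z^{2q}a_q=(z^qc)(z^qL_W)
\]
in $A$ of an element of degree $6q$. This proves the claim.

Every right divisor of an element of $V_n$ is, up to a scalar, a product of the last few factors in some factorization into irreducibles. One factorization accounts for at most $n+1$ right divisors. Therefore
\[
\log F_A(n)\ge(\gamma-o(1))q^2-\log(n+1)=\Bigl(\frac\gamma{36}-o(1)\Bigr)n^2.\qedhere
\]
\end{proof}

\begin{remark}
For an abelian Lie algebra, unique factorization gives $F_A(n)\le n!$. So over an algebraically closed field of characteristic zero, the growth of $F_{U(\mathfrak g)}$ detects whether $\mathfrak g$ is abelian.
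\end{remark}

\section{Examples of non-FFDs and remarks}\label{sec:nonffd}

The proof of Theorem~\ref{thm:counter} uses a surface that is normal but not geometrically reduced, of a kind going back to MacLane. The equation that we solve on it is the one satisfied by logarithmic derivatives in characteristic $p$, as in \cite{Sa}.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $k$ be a separable closure of $\mathbb F_p(s,t)$, and put
\[
\varphi=x^p+sy^p+tz^p,\qquad R=k[x,y,z]/(\varphi),
\]
graded by giving $x,y,z$ degree $1$.

We first show that $R$ is a normal domain. The derivations $\partial/\partial s$ and $\partial/\partial t$ extend to $k$, and then to $k[x,y,z]$ by acting on coefficients. They send $\varphi$ to $y^p$ and $z^p$. Suppose that $R$ is not regular at a prime $\mathfrak p\ni\varphi$ of $k[x,y,z]$. Then $\varphi$ lies in the square of the maximal ideal of $k[x,y,z]_{\mathfrak p}$, so $y^p,z^p\in\mathfrak p$, and hence $\mathfrak p=(x,y,z)$. Thus $R$ is a two-dimensional hypersurface ring that is regular away from one maximal ideal. It is normal by Serre's criterion. Being graded with $R_0=k$, it has no nontrivial idempotents, so it is a domain.

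Let $\eta$ be the $k$-linear derivation of $k[x,y,z]$ with
\[
\eta(x)=0,\qquad\eta(y)=y^2,\qquad\eta(z)=z^2 .
\]
It kills $\varphi$, so it acts on $R$. Let $A=R[\ell;\eta]$ be the Ore extension, in which $\ell r-r\ell=\eta(r)$. This is a finitely generated noetherian domain. Filter it by
\[
V_n=\bigoplus_{i+2j\le n}R_i\,\ell^j .
\]
The filtration is finite-dimensional, and $V_0=k$. Since $\eta(R_i)\subseteq R_{i+1}$ and $\ell$ has degree $2$, the algebra $\gr A$ is the commutative polynomial ring $R[\xi]$. This is a noetherian normal domain, hence a Krull domain, hence an FFD \cite{AAZ}. The units of $A$ are the elements of $k^*$.

For $u\in R$, Jacobson's formula \cite[Chapter V, \S7]{Ja} reads
\[
(\ell+u)^p=\ell^p+u^p+\eta^{p-1}(u).
\]
Take $u=\lambda x+\mu y+\nu z$ with $\lambda,\mu,\nu\in k$. We have $\eta^{p-1}(y)=(p-1)!\,y^p=-y^p$, and likewise for $z$. Using $x^p=-sy^p-tz^p$, we obtain
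\[
u^p+\eta^{p-1}(u)=(\mu^p-\mu-s\lambda^p)\,y^p+(\nu^p-\nu-t\lambda^p)\,z^p .
\]
Since $k$ is separably closed, for every $\lambda\in k$ there are $\mu,\nu\in k$ that make both coefficients vanish. So
\[
\ell^p=(\ell+u)^p
\]
for infinitely many $u\in R_1$. The elements $\ell+u$ are pairwise non-proportional. They are irreducible because they are monic of degree one in $\ell$. Hence $\ell^p$ has infinitely many factorizations.
\end{proof}

\begin{remark}
In characteristic zero there is no such example with $B=\gr A$ commutative and $B_0=k$. Indeed, suppose that the fraction field of $B$ contains a finite extension $K\ne k$ of $k$. Choose $b\ne0$ with $bK\subseteq B$. Then $b^2=(b\lambda)(b\lambda^{-1})$ for all $\lambda\in K^*$, and $K^*/k^*$ is infinite, so $B$ is not an FFD. Thus if $B$ is an FFD, then $k$ is algebraically closed in its fraction field. In characteristic zero this makes $B\otimes_k\kbar$ a domain, and then $A$ is an FFD.
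\end{remark}

At the end of \cite[\S4]{BHL} it is asked whether, for an infinite field $k$, an FFD can become a domain that is not an FFD after extension of scalars to $\kbar$. The next example shows that it can. The mechanism is the one behind the criterion of Anderson and Mullins \cite{AM}: the normalization acquires too many units.

\begin{example}\label{ex:circle}
Let $k=\QQ$ and let
\[
A=\bigl\{a\in\QQ[x,y]/(x^2+y^2-1)\colon a(1,0)=a(\tfrac35,\tfrac45)\bigr\},
\]
filtered by degree. Then $\gr A$ is a subring of the domain $\QQ[x,y]/(x^2+y^2)$. With $t=x+iy$ and $\zeta=(3+4i)/5$, we have
\[
\bar A:=A\otimes_\QQ\bar\QQ=\{a\in\bar\QQ[t,t^{-1}]\colon a(1)=a(\zeta)\},
\]
which is also a domain. So $A$ is an FFD by Theorem~\ref{thm:main}.

Since $\zeta$ is not a root of unity, the only monomials in $\bar A$ are constants, and so are the only units. Put $w=(t-1)(t-\zeta)$. For every $j\in\ZZ$ the element $t^jw$ lies in $\bar A$. It is irreducible there, because no element $t^l(t-1)$ lies in $\bar A$. The factorizations $w^2=(t^jw)(t^{-j}w)$ show that $\bar A$ is not an FFD. In particular, by \cite[Theorem 1.1]{BHL}, $A$ has no finite-dimensional filtration for which $(\gr A)\otimes_\QQ\bar\QQ$ is a domain.
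\end{example}

\section{Conclusion}\label{sec:concl}

For the class of filtered domains considered in \cite{BHL}, we have found the optimal bound on the number of factorizations in terms of $g(n)$ alone, and the optimal exponential rate when $g(n)$ is large compared with $n$. For the first Weyl algebra and the first shift algebra in characteristic zero, we have found the order of growth of $\log F_A(n)$. As a consequence, an algorithm that lists all factorizations in one of these two algebras over $\bar\QQ$ produces $\exp(\Omega(n^2))$ of them in the worst case, even for operators with integer coefficients.

Three questions remain open.
\begin{enumerate}
\item For $m\ge2$ our results place $\log F_{A_m}(n)$ between constant multiples of $n^2$ and $n^{2m}$. Which is the true order?
\item Does $n^{-2}\log F_{A_1}(n)$ converge? Its limit points lie in the interval $[\gamma/36,\,1/(2e)]$.
\item Is there an example as in Theorem~\ref{thm:counter} in characteristic zero, with $\gr A$ a noncommutative FFD?
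\end{enumerate}

\end{document}
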